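\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Facts}[Theorem]{Facts}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\prf}{\par\noindent{\sc Proof.}\quad}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Het}[1]{H_{\text{\rm\'et}}^{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tate conjectures and dual numbers]{$p$-adic Tate conjectures and dual numbers}
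\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregory and Liedtke showed that Raskind's $p$-adic Tate conjecture for divisors,
and its analogue for homomorphisms, fail for an algebraisable abeloid surface
over $\QQ_p$ if $p\equiv1\bmod 3$.
We give a short proof of their theorem that works for every prime and every
$p$-adic field.
We write down a surface whose Tate module has the dual numbers as its ring of
Galois-equivariant endomorphisms, and conclude by Poincar\'e reducibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$ with absolute Galois group $G_K$.
A smooth and proper variety $X$ over $K$ has a Chern class map
\begin{equation*}\tag{$\star$}\label{divisors}
  \Pic(X)\otimes_\ZZ\QQ_p \,\to\, \Het{2}\left(X_{\Kbar},\QQ_p(1)\right)^{G_K},
\end{equation*}
and for two abelian varieties $A$ and $B$ over $K$, passing to Tate modules yields
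\begin{equation*}\tag{$\star\star$}\label{homs}
  \Hom(A,B)\otimes_\ZZ\ZZ_p \,\to\, \Hom_{G_K}\left(T_p(A),T_p(B)\right).
\end{equation*}

\subsection{Raskind's conjecture}
The analogues of \eqref{homs} over finite fields and over number fields are
bijective by theorems of Tate \cite{Tate} and Faltings \cite{Faltings}.
Over $K$, surjectivity can fail for elliptic curves with good reduction
\cite[\S3.5]{LT}, but it holds for Tate elliptic curves
\cite[Ch.~IV, A.1.4]{Serre}.
Raskind \cite{Raskind} conjectured that \eqref{divisors} is surjective whenever
the reduction of $X$ is totally degenerate.
Among abelian varieties, this condition singles out, up to finite extension of $K$,
the \emph{algebraisable abeloid varieties}: those that are rigid analytic
quotients of a split torus by a lattice.

\subsection{Counter-examples}
Gregory and Liedtke disproved the conjecture.
Their result \cite[Theorem 6.1]{GL} is the case $K=\QQ_p$, $p\equiv 1\bmod 3$ of the
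following statement.
They expected the congruence to be unnecessary \cite[Remark 6.3]{GL}.

\begin{Theoremx}[Theorem \ref{thm: main}]
 For every prime $p$, there are a Tate elliptic curve $A$ and an algebraisable
 abeloid surface $B$ over $\QQ_p$ such that, over every finite extension $K$ of $\QQ_p$,
 \begin{enumerate}
  \item the map \eqref{homs} is surjective neither for $(A,B)$ nor for $(B,B)$, and
  \item the map \eqref{divisors} is not surjective for $X=B$.
 \end{enumerate}
\end{Theoremx}

We choose $B$ such that $T_p(B)$ is a non-trivial first-order deformation
of $T_p(A)$, which leads to
$$
  \End_{G_K}\left(T_p(B)\right)\,\cong\,\ZZ_p[\eps]/(\eps^2).
$$
Since $\End(B)\otimes\QQ_p$ is semisimple, this forces $\End(B)=\ZZ$.
The inclusion $T_p(A)\cong\eps T_p(B)\subset T_p(B)$, the endomorphism $\eps$, and the
determinant over the dual numbers then account for the three failures of surjectivity.

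\subsection{Relation to earlier work}
The surface in \cite{GL} has the same $p$-adic Tate module as a product of two
Tate elliptic curves, and for such a product the conjecture is true.
Thus, its Galois representation alone cannot reveal the failure.
Accordingly, the proof there describes homomorphisms of abeloid varieties in terms
of period matrices, using a lifting theorem of Gerritzen \cite[Theorem 4.7]{GL}, and does
the same for homomorphisms of Tate modules, using Galois cohomology
\cite[Lemma 4.9, Proposition 4.11]{GL}.
It then compares the rational and the $p$-adic solutions of the resulting matrix
equations, and passes to divisors by an argument of Tate.

In our example, the obstruction is visible in the Galois representation.
We need neither of the two descriptions, we have no equations to solve over $\QQ$,
and the invariant classes in $H^2$ are written down directly.
The only arithmetic input is an elementary piece of Kummer theory
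(Lemma \ref{lem: kummer}), and rigid geometry serves only to construct $A$ and $B$.

We do not use the results of \cite{GL}, but we owe to that article the curve $A$ and the
idea of building a period matrix from $p$ and $p$-adic powers of a $1$-unit.
The computation of Tate modules by Kummer cocycles is classical, see
\cite[Ch.~IV, A.1]{Serre}.
For good reduction, non-split extensions are used against \eqref{homs} in
\cite[Appendix A.2]{GL}, and abelian surfaces with supersingular reduction and
non-semisimple Tate module were constructed by Volkov \cite{Volkov}.

\subsection{Organisation}
Section \ref{sec: generalities} states the classical results that we use and proves the
lemma on Kummer cocycles.
In Section \ref{sec: surface}, we construct $B$ and compute its Tate module.
The theorem is deduced in Section \ref{sec: counterexample}.

\section*{Notations and Conventions}

The prime $p$ is arbitrary, and we write
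$$
\begin{array}{ll}
  K & \mbox{for a finite extension of $\QQ_p$, with algebraic closure $\Kbar$,}\\
  \chi & \mbox{for the cyclotomic character $G_K\to\ZZ_p^\times$,}\\
  \nu_p,\ \log_p & \mbox{for valuation and logarithm, with $\nu_p(p)=1$ and $\log_p(p)=0$,}\\
  u & \mbox{for the $1$-unit $1+p$.}
\end{array}
$$
Homomorphisms of abelian varieties over $K$ are understood to be defined over $K$.
Matrices act on column vectors.

\section{Generalities}\label{sec: generalities}

In this section, we collect the ingredients of the proof. All of them are standard.

\subsection{Uniformisation}
We use the non-archimedean Riemann relations in the following form, see
\cite{Mumford} or \cite[Theorem 6.6.1]{FvdP}.

\begin{Fact}\label{fact: riemann}
 Let $Q=(q_{ij})$ be a symmetric $g\times g$-matrix with entries in $K^\times$
 such that $(\nu_p(q_{ij}))$ is positive definite, and let
 $\Lambda\subset (K^\times)^g$ be generated by the columns of $Q$.
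 Then, $\GG_{m,K}^g/\Lambda$ is the analytification of an abelian variety $X$ over $K$,
 and $X(\Kbar)=(\Kbar^\times)^g/\Lambda$ as $G_K$-modules.
\end{Fact}

Raising representatives to the $p^n$-th power maps $X(\Kbar)[p^n]$ onto
$\Lambda/\Lambda^{p^n}$ with kernel $\mu_{p^n}^g$.
Hence, a basis of $\ZZ_p(1)^g$, together with a compatible system of $p^n$-th roots of
each column of $Q$, is a basis of $T_p(X)$.

\subsection{Abelian varieties}
The following can be found in \cite[\S\S 9, 10, 12, 15]{Milne}.

\begin{Facts}\label{facts: av}
 Let $X$ be an abelian variety over $K$.
 \begin{enumerate}
  \item (Poincar\'e reducibility)
   Every abelian subvariety of $X$ is a direct factor up to isogeny.
   The algebra $\End(X)\otimes\QQ$ is semisimple, and hence so is $\End(X)\otimes\QQ_p$.
  \item The map $\End(X)\otimes\ZZ_p\to\End_{G_K}(T_p(X))$ is injective.
  \item The group $\Pic(X)/\Pic^0(X)$, through which the Chern class factors, embeds into
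   $\Hom(X,X^\vee)$, and $X^\vee$ is isogenous to $X$.
  \item As a $G_K$-module, $\Het{2}(X_\Kbar,\QQ_p(1))$ is the space of alternating
   $\ZZ_p$-bilinear forms on $T_p(X)$ with values in $\QQ_p(1)$.
 \end{enumerate}
\end{Facts}

\subsection{Kummer cocycles}
Fix a generator $(\zeta_n)_n$ of $\ZZ_p(1)=\varprojlim\mu_{p^n}$ and compatible systems
$(p_n)_n$ and $(u_n)_n$ of $p^n$-th roots of $p$ and $u$.
Define $\alpha,\beta:G_K\to\ZZ_p$ by
$$
  \sigma(p_n)\,=\,\zeta_n^{\alpha(\sigma)}p_n
  \mbox{ \quad and \quad }
  \sigma(u_n)\,=\,\zeta_n^{\beta(\sigma)}u_n .
$$

\begin{Lemma}\label{lem: kummer}
 The functions $1,\chi,\alpha,\beta$ on $G_K$ are linearly independent over $\ZZ_p$.
\end{Lemma}

\prf
Evaluating at the identity, we see that any relation has the form
$x\alpha+y\beta+z(\chi-1)=0$.
Choose integers $x_n,y_n$ congruent to $x,y$ modulo $p^n$.
The relation says that $c_n:=p_n^{x_n}u_n^{y_n}\zeta_n^{z}$ is fixed by $G_K$,
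so $c_n\in K^\times$.
From $c_n^{p^n}=p^{x_n}u^{y_n}$, we get
$$
  x_n\,=\,p^n\,\nu_p(c_n)
  \mbox{ \quad and \quad }
  y_n\log_p(u)\,=\,p^n\log_p(c_n).
$$
Both right hand sides tend to zero $p$-adically: the group $\nu_p(K^\times)\subset\QQ$ is
cyclic, and $\log_p$ is a continuous function on the compact group $K^\times/p^\ZZ$.
Since $\log_p(u)\neq0$, it follows that $x=y=0$.
Then, $z=0$ because $\chi$ is non-trivial.
\qed\medskip

\section{An abeloid surface}\label{sec: surface}

In this section, we realise a first-order deformation of the Tate module of a Tate
elliptic curve as the Tate module of an abelian surface.

\subsection{The period matrix}
Put $d:=4p-1$.
By Hensel's lemma, $t^2-t+p$ has a root $r\in\ZZ_p$, and then $\delta:=2r-1$
satisfies $\delta^2=-d$.
Both $d$ and $\delta$ are units of $\ZZ_p$.
Let $A$ be the Tate elliptic curve $\GG_m/p^\ZZ$ over $\QQ_p$.
The matrix
$$
  Q\,:=\,\begin{pmatrix} pu & u^\delta\\ u^\delta & (p/u)^d\end{pmatrix}
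$$
is symmetric with valuation matrix ${\rm diag}(1,d)$, so by Fact \ref{fact: riemann}
it defines an algebraisable abeloid surface $B$ over $\QQ_p$.
We keep the names $A$ and $B$ for the base changes to $K$.

\subsection{The Tate module}
The matrix
$$
  \eps\,:=\,\begin{pmatrix} 1&\delta\\ \delta/d&-1\end{pmatrix}
$$
has square $(1+\delta^2/d)\cdot{\rm Id}=0$.
Thus, $R:=\ZZ_p\oplus\ZZ_p\eps\subset{\rm Mat}_{2\times2}(\ZZ_p)$ is the ring of dual numbers
over $\ZZ_p$.

\begin{Proposition}\label{prop: tate module}
 Let $A$, $B$, and $R$ be as above.
 \begin{enumerate}
  \item There are isomorphisms $T_p(A)\cong\ZZ_p^2$ and $T_p(B)\cong R^2$ under which
  $G_K$ acts by
  $$
    \rho_A\,=\,\begin{pmatrix}\chi&\alpha\\0&1\end{pmatrix}
    \mbox{ \quad and \quad }
    \rho_B\,=\,\begin{pmatrix}\chi&\alpha+\beta\eps\\0&1\end{pmatrix}.
  $$
  \item We have $\End_{G_K}(T_p(B))=R$.
 \end{enumerate}
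\end{Proposition}

\prf
For $T_p(A)$, use the basis $(\zeta_n)_n$, $(p_n)_n$.
The $1$-units of $\Kbar$ form a $\ZZ_p$-module with linear $G_K$-action, which contains
$\zeta_n$ and $u_n$ since the residue characteristic is $p$.
So $u_n^\delta$ is defined, and $\sigma\in G_K$ multiplies it by
$\zeta_n^{\delta\beta(\sigma)}$.
As $d$ is a unit, the compatible systems
$$
  e_1=(\zeta_n,1)_n,\quad e_2=(1,\zeta_n^d)_n,\quad
  f_1=(p_nu_n,\,u_n^\delta)_n,\quad f_2=(u_n^\delta,\,(p_n/u_n)^d)_n
$$
form a basis of $T_p(B)$.
Writing $\chi,\alpha,\beta$ for their values at $\sigma$, we have
$\sigma(e_i)=\chi e_i$ and
\begin{align*}
  \sigma(f_1)&\,=\,f_1+(\alpha+\beta)\,e_1+(\delta/d)\beta\, e_2,\\
  \sigma(f_2)&\,=\,f_2+\delta\beta\, e_1+(\alpha-\beta)\,e_2 .
\end{align*}
In other words, $G_K$ acts on $T_p(B)=\ZZ_p^2\oplus\ZZ_p^2$ by the block matrix $\rho_B$.
Since $\delta/d$ is a unit, taking the first column of a matrix is an isomorphism of
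$R$-modules $R\cong\ZZ_p^2$.
This proves (1).

The action is $R$-linear, so $R\subseteq\End_{G_K}(T_p(B))$.
Conversely, let $F$ be a $\ZZ_p$-linear endomorphism of $R^2$ that commutes with all values of
$$
  \rho_B\,=\,
  \begin{pmatrix}0&0\\0&1\end{pmatrix}
  +\chi\begin{pmatrix}1&0\\0&0\end{pmatrix}
  +\alpha\begin{pmatrix}0&1\\0&0\end{pmatrix}
  +\beta\begin{pmatrix}0&\eps\\0&0\end{pmatrix}.
$$
By Lemma \ref{lem: kummer}, applied to the entries of $F\rho_B-\rho_BF$, it commutes with each
of these four matrices.
The first two give $F={\rm diag}(F_1,F_2)$ with $F_i\in\End_{\ZZ_p}(R)$, the third gives
$F_1=F_2$, and the fourth gives $F_1\eps=\eps F_1$.
Thus, $F_1$ is $R$-linear and $F$ is multiplication by $F_1(1)\in R$, which proves (2).
\qed\medskip

\begin{Remark}
 To explain the choice of $Q$, write $q_{ij}=p^{D_{ij}}u^{S_{ij}}$, so that $\eps=D^{-1}S$.
 If $S=vv^t$ for a non-zero vector $v$, then $\eps^2=0$ means $v^tD^{-1}v=0$.
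 Thus, we need a binary form $D$ over $\ZZ$ that is positive definite over $\RR$ and
 isotropic over $\QQ_p$, and we took $D={\rm diag}(1,d)$ and $v=(1,\delta)^t$.
 In the language of \cite[\S4]{GL}, the $\mathcal L$-invariant of $Q$ is the nilpotent
 matrix $\log_p(u)\,\eps$, whereas that of the example in \cite[\S6]{GL} is diagonalisable.
\end{Remark}

\section{The counter-example}\label{sec: counterexample}

It remains to compare Proposition \ref{prop: tate module} with Poincar\'e reducibility.

\begin{Theorem}\label{thm: main}
 Let $p$ be any prime, and let $A$ and $B$ be the Tate elliptic curve and the algebraisable
 abeloid surface over $\QQ_p$ from Section \ref{sec: surface}.
 Over every finite extension $K$ of $\QQ_p$, including $\QQ_p$ itself, the following hold.
 \begin{enumerate}
  \item Neither of the maps
  \begin{align*}
    \Hom(A,B)\otimes_\ZZ\ZZ_p &\,\to\, \Hom_{G_K}\left(T_p(A),T_p(B)\right),\\
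    \End(B)\otimes_\ZZ\ZZ_p &\,\to\, \End_{G_K}\left(T_p(B)\right)
  \end{align*}
  is surjective.
  \item The Chern class map
  $\Pic(B)\otimes_\ZZ\QQ_p\to\Het{2}(B_\Kbar,\QQ_p(1))^{G_K}$
  is not surjective.
 \end{enumerate}
\end{Theorem}

\prf
By parts (1) and (2) of Facts \ref{facts: av} and Proposition \ref{prop: tate module}.(2),
$\End(B)\otimes\QQ_p$ is a semisimple subalgebra of $R[1/p]$.
The latter is two-dimensional and not semisimple, so $\End(B)\otimes\QQ_p=\QQ_p$, that is,
$$
  \End(B)\,=\,\ZZ .
$$
In particular, $\eps$ does not lie in the image of $\End(B)\otimes\ZZ_p$.

By Poincar\'e reducibility, $B$ is therefore simple, and so $\Hom(A,B)=0$.
However, $x\mapsto\eps x$ is a non-zero map $\ZZ_p^2\to R^2$, and it is
$G_K$-equivariant because $\rho_B\,\eps=\eps\rho_A$.
This proves (1).

By Facts \ref{facts: av}.(3) and $\End(B)=\ZZ$, the image of the Chern class map has
dimension at most one.
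Now, define two alternating forms $\omega_0,\omega_1:R^2\times R^2\to\ZZ_p$ by
$$
  {\det}_R(x,y)\,=\,\omega_0(x,y)+\omega_1(x,y)\,\eps .
$$
They are linearly independent, since $\det_R$ takes the values $1$ and $\eps$.
From $\det_R\rho_B=\chi$, we get
$\omega_i(\sigma x,\sigma y)=\chi(\sigma)\,\omega_i(x,y)$ for all $\sigma\in G_K$.
By Facts \ref{facts: av}.(4), the space $\Het{2}(B_\Kbar,\QQ_p(1))^{G_K}$ thus has dimension
at least two, which proves (2).
\qed\medskip

\begin{Remark}
 The definition of totally degenerate reduction in \cite{RX} asks for a strictly semi-stable
 model.
 By a theorem of K\"unnemann \cite{Kunnemann}, the surface $B$ has a model of the required kind
 over some finite extension of $\QQ_p$, see \cite[Example 1.(ii)]{RX}.
 Theorem \ref{thm: main} applies over that extension, so it also contradicts Raskind's conjecture
 when the hypothesis is read in this strict sense.
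\end{Remark}

\end{document}
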